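# Generic irregularity of Riesz equilibrium supports on the hypersphere and loss of point separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimal Riesz $s$-energy problem on $\mathbb S^d$ with a smooth external field $Q$ in the range $0\le s<d-2$, where the maximum principle is unavailable. No symmetry is assumed. Our main result is that for $s<d-4$ and generic $Q$, the support of the extremal measure is not a smooth domain near any of its boundary points. Genericity holds both in the sense of Baire and almost surely for random analytic fields. We also show that the solid part of the support is stable, so the result applies to an open set of fields whose supports are proper subsets of the sphere with interior. For $s=d-4,d-6,\dots$ the singular part of the extremal measure is generically supported on the entire boundary of the support. For these $s$, the $(Q,s)$-Fekete points of a generic field are therefore not well-separated unless the support is the whole sphere. Finally, we solve the point charge problem for $d-4\le s<d-2$, $s>0$.

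## 1. Introduction

Let $\mathbb S^d$, $d\ge3$, be the unit sphere in $\mathbb R^{d+1}$, and let $\sigma$ be its normalized surface measure. Put $k_s(x,y)=|x-y|^{-s}$ for $0<s<d$ and $k_0(x,y)=\log(1/|x-y|)$. The *potential* and *energy* of a measure $\lambda$ are
$$U^\lambda(x)=\int k_s(x,y)\,d\lambda(y),\qquad \mathcal I_s(\lambda)=\int U^\lambda\,d\lambda .$$
An *external field* will be a real function $Q\in C^\infty(\mathbb S^d)$.

**Definition 1.** The *$s$-extremal measure* $\mu_Q$ is the probability measure on $\mathbb S^d$ that minimizes $\mathcal I_s(\mu)+2\int Q\,d\mu$. Its support is denoted by $S_Q$. An *$n$-point $(Q,s)$-Fekete set* is a configuration that minimizes
$$\sum_{j\ne k}\big[k_s(x_j,x_k)+Q(x_j)+Q(x_k)\big].$$

The central problem is to describe $S_Q$. For $d-2\le s<d$, Dragnev and Saff [15] and Brauchart, Dragnev and Saff [5, 6] approached it through balayage and the maximum principle. They showed that a point charge produces a spherical cap and that the Fekete points are separated at the optimal order. These tools fail for $s<d-2$, and [5] asks how far the description extends. The explicit results in that range mostly concern radial fields in $\mathbb R^d$ [7, 11, 12]. There the extremal measure can charge a sphere, and [11, 12] ask when such a reduction of dimension occurs.

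The external field problem is an obstacle problem for an operator of order $2\alpha$, where
$$\alpha:=\frac{d-s}{2}.$$
For $\alpha\le1$, following a conjecture of Schaeffer [27], one expects $\partial S_Q$ to be smooth for generic $Q$. Results of this kind include:

- the logarithmic kernel on the line [13, 21];
- the classical obstacle problem in dimensions up to four [16] and in dimension five [19];
- the fractional obstacle problem [10].

For $\alpha>1$, see Caffarelli and Friedman [8] and the survey [14]. We know of no previous result on the generic shape of the support in this range.

We prove that for $\alpha>2$ generic regularity fails at every boundary point. The closest precedent known to us is one-dimensional: in optimal control, a trajectory joins a third-order state constraint regularly only in special cases (Robbins [24]).

The paper is arranged as follows. Section 2 states the results on the support. Section 3 applies them to point separation. Section 4 treats a point charge. All proofs are in Section 5.

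## 2. Basic properties and generic irregularity theorems

The *signed equilibrium* is the signed measure of total mass one whose potential plus $Q$ is constant on $\mathbb S^d$. The following facts are standard. See [6, Section 2] and [4], and [22, Theorem 1.7] for the continuity principle.

**Proposition 2.** *Let $0\le s<d$. There is a constant $F_Q$ such that*
$$w_Q:=U^{\mu_Q}+Q-F_Q$$
*is continuous, nonnegative on $\mathbb S^d$ and zero on $S_Q$. These properties characterize $\mu_Q$. In particular, $S_Q\neq\mathbb S^d$ whenever the signed equilibrium has a negative part.*

**Definition 3.** A point $x_0$ is a *smooth boundary point* of $S_Q$ if $S_Q=\{\rho\le0\}$ near $x_0$ for some $C^\infty$ function $\rho$ with $\rho(x_0)=0$ and $\nabla\rho(x_0)\ne0$.

Fix an orthonormal basis $\{Y_{\ell,j}\}$ of real spherical harmonics, where $\ell$ is the degree. A *random analytic field* is a series $\sum c_{\ell,j}Y_{\ell,j}$ whose coefficients are independent, have densities, and almost surely decay exponentially in $\ell$. Suitable Gaussian perturbations of any real-analytic field are examples.

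**Definition 4.** A property holds for *generic* $Q$ if the set where it fails is meagre in $C^\infty(\mathbb S^d)$ and, for every random analytic field, lies in a Borel set of probability zero.

Our main result is the following.

**Theorem 5.** *Let $0\le s<d-4$. For generic $Q$, the support $S_Q$ has no smooth boundary point. In particular, it is the closure of a smooth domain only if it is the whole sphere.*

This covers the logarithmic energy for all $d\ge5$. Some genericity is necessary, because any smooth probability density $f$ is extremal for $Q=-U^{f\sigma}$.

Theorem 5 would say little if typical supports had no interior. The next result excludes this. For $s\geq d-2$ one would use a comparison principle to prove such a statement.

**Theorem 6.** *Let $0\le s<d-2$. Suppose that $\mu_{Q_0}$ has a positive continuous density in an open set $O$, and let $E\subset O$ be compact. Then $E\subset S_Q$ for all $Q$ in a neighborhood of $Q_0$.*

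*Consequently, for every open cap $\Sigma$ there is a nonempty open set of fields for which $\mathbb S^d\setminus\Sigma\subset S_Q\ne\mathbb S^d$.*

For $s<d-4$, a generic field in this open set has a support that fills most of the sphere and is nowhere smoothly bounded.

In the remaining range smooth boundaries do occur (see Section 4), but the measure generically concentrates at them.

**Theorem 7.** *Let $d-4\le s<d-2$, $s\ge0$. For generic $Q$, there is no smooth boundary point of $S_Q$ near which $\mu_Q$ has a bounded density.*

When $d-s$ is an even integer, no hypothesis on the boundary is needed. This case includes the logarithmic energy on $\mathbb S^4,\mathbb S^6,\dots$

**Theorem 8.** *Let $s=d-2m\ge0$ with an integer $m\ge2$. For generic $Q$, the support of the singular part of $\mu_Q$ with respect to $\sigma$ is exactly $\partial S_Q$.*

Thus, for these $s$, the condensation found for particular radial fields in [11, 12] takes place at the whole boundary for a generic field.

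Theorems 5, 7 and 8 have a common source. Call $Q$ *exceptional* if $S_Q$ has a smooth boundary point near which $w_Q=\rho_+^{\alpha+2}a$ with $a$ smooth.

**Theorem 9.** *Let $0\le s<d-2$. A generic field is not exceptional.*

The idea is as follows. A perturbation of $Q$ creates a term of order $\rho^\alpha$ in $w_Q$. Moving the boundary can absorb this term only if $w_Q$ vanishes to order exactly $\alpha+1$. That order corresponds to a density $|\rho|^{1-\alpha}$, which cannot come from a measure when $\alpha>2$.

*Remark.* Theorem 5 excludes $C^\infty$ boundaries and does not describe what replaces them. We do not prove Theorem 8 for other values of $s$. For $d-4\le s<d-2$, we prove that smooth boundaries can be stable only under rotationally symmetric perturbations; general perturbations are not treated.

## 3. Application to point separation

Let $\delta(X)$ be the least distance between distinct points of $X$. A sequence of $n$-point sets $X_n$ is *well-separated* if $\delta(X_n)\ge cn^{-1/d}$ for some $c>0$.

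Up to an additive constant, every smooth field is the potential of a positive measure on $\mathbb S^d$. Hence [6, Theorem 14] shows that for $d-2\le s<d$ the Fekete sets of *every* smooth field are well-separated. Below $d-2$ the situation is different.

**Theorem 10.** *For generic $Q$, every sequence $X_n$ of $n$-point $(Q,s)$-Fekete sets satisfies*
$$n^{1/d}\,\delta(X_n\cap B)\to0$$
*in each of the following cases.*

(a) *$s=d-2m\geq 0$ with an integer $m\ge2$, and $B$ is any open set meeting $\partial S_Q$.*

(b) *$d-4\le s<d-2$, $s\geq0$, and $B$ is any open set containing a smooth boundary point of $S_Q$.*

In case (a), well-separation therefore fails for a generic field as soon as the signed equilibrium has a negative part. The field-free separation question raised in [6] is not addressed here.

## 4. Point charge external fields

Let $\mathbf p$ be the North Pole. A function or measure is *zonal* if it is invariant under the rotations fixing $\mathbf p$. For $R>1$ and $q>0$ put
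$$Q_0(x)=q|x-R\mathbf p|^{-s}.$$
By [5], $S_{Q_0}\ne\mathbb S^d$ exactly when $q$ exceeds a critical value. The next result extends the description in [5] down to $s=d-4$.

**Proposition 11.** *Let $d-4\le s<d-2$, $s>0$, and let $q$ exceed the critical value. For $Q=Q_0$, and for all zonal $Q$ sufficiently close to $Q_0$, the support $S_Q$ is a cap centered at the South Pole.*

*If $s>d-4$, the density of $\mu_Q$ near the rim is comparable to the distance to the rim raised to the power $1-\alpha$. If $s=d-4$, the rim has positive mass. In both cases the Fekete sets are not well-separated.*

## 5. Proofs

Throughout, $0\le s<d-2$, so that $\alpha>1$, and $m=\lceil\alpha\rceil$. We omit the subscript $Q$ when the field is clear. The Sobolev spaces on $\mathbb S^d$ are denoted by $H^t$, and $\langle\cdot,\cdot\rangle$ extends the inner product of $L^2(\sigma)$. If $\lambda\in H^{-t}$ is a measure and $f\in H^t$ is continuous, smoothing by the heat kernel shows that $\langle\lambda,f\rangle=\int f\,d\lambda$.

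### 5.1. Preliminaries

On harmonics of degree $\ell\ge1$, the kernel $k_s$ acts as multiplication by $1/a_\ell$, where
$$a_\ell=c\,\frac{\Gamma(\ell+d/2+\alpha)}{\Gamma(\ell+d/2-\alpha)}\asymp\ell^{2\alpha}$$
(see [4]). The same holds for $\ell=0$ if $s>0$, while $a_0=0$ if $s=0$. Let $A$ be the operator with eigenvalues $a_\ell$. Then $\mathcal I_s(\lambda)\asymp\|\lambda\|^2_{H^{-\alpha}}$ for $\lambda$ of mass zero, and
$$Aw=\mu-\eta,\qquad \eta:=\begin{cases}A(F-Q),&s>0,\\ 1-AQ,&s=0.\end{cases}\tag{1}$$

In stereographic coordinates $z\in\mathbb R^d$, put $J=2/(1+|z|^2)$. The identity $|x-y|^2=J(z)J(\tilde z)|z-\tilde z|^2$ gives the conformal covariance
$$(-\Delta)^\alpha(J^{s/2}v)=c\,J^{d-s/2}Av .\tag{2}$$

**Lemma 12.** *For fields $Q,Q'$ in a bounded subset of $H^\alpha$,*
$$\|\mu-\mu'\|_{H^{-\alpha}}+\|w-w'\|_{H^\alpha}+|F-F'|\le C\|Q-Q'\|_{H^\alpha}.$$
*Moreover, $w\in H^{\alpha+1}$ and $\mu\in H^{1-\alpha}$.*

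*Proof.* Proposition 2 gives $\int(w-w')\,d(\mu-\mu')\le0$, that is,
$$\mathcal I_s(\mu-\mu')\le-\langle\mu-\mu',Q-Q'\rangle .$$
This bounds $\mu-\mu'$, and the choice $Q'=0$ bounds $\mu$.

Put $G=U^{\mu-\mu'}+Q-Q'$, so that $w-w'=G-(F-F')$. Integrating against $\mu$ and against $\mu'$ gives $\langle\mu,G\rangle\le F-F'\le\langle\mu',G\rangle$. The estimate follows.

Now let $Q'$ be a small rotation of $Q$. The estimate shows that the difference quotients of $w$ under rotations are bounded in $H^\alpha$. Thus $w\in H^{\alpha+1}$, and (1) gives $\mu\in H^{1-\alpha}$. ∎

We use the Hörmander–Grubb theory of transmission operators [18, Proposition 1, Theorem 2 and Section 4]. By (2), $A$ is a classical elliptic operator of order $2\alpha$. Relative to any smooth domain $\Omega=\{\rho>0\}$ it has type $\alpha$ and factorization index $\alpha$. We need three facts.

**(G1)** If $a$ is smooth, then $A(\rho_+^{\alpha-1}a)|_\Omega$ extends smoothly to $\overline\Omega$.

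**(G2)** There are spaces $H^{\alpha(t)}$, $t\ge\alpha$, whose intersection is $\rho_+^\alpha C^\infty$. The space $H^{\alpha(\alpha)}$ consists of the $H^\alpha$ functions supported in $\overline\Omega$. A classical operator of order $\nu$ and type $\alpha$, followed by restriction to $\Omega$, maps $H^{\alpha(t)}$ into $H^{t-\nu}(\Omega)$.

**(G3)** If $v\in H^{\alpha(\alpha)}$ and $Av|_\Omega\in H^{t-2\alpha}(\Omega)$, then $v\in H^{\alpha(t)}$.

**Lemma 13.** *Let $x_0$ be a smooth boundary point of $S_Q$. If $\alpha>2$, or if $\mu$ has a bounded density near $x_0$, then $Q$ is exceptional.*

*Proof.* Choose a smooth domain $\Omega$ that agrees with the complement of $S_Q$ near $x_0$. Let $\zeta,\zeta_1$ be cutoffs supported near $x_0$, with $\zeta_1=1$ near $\operatorname{supp}\zeta$. By (1), in $\Omega$ we have
$$A(\zeta w)=-\zeta\eta+[A,\zeta]\zeta_1w+\text{(a smooth function)}.$$
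The commutator has order $2\alpha-1$ and type $\alpha$. By (G2) and (G3), $\zeta_1w\in H^{\alpha(t)}$ implies $\zeta w\in H^{\alpha(t+1)}$. Induction over all such cutoffs gives $w=\rho_+^\alpha a$ near $x_0$ with $a$ smooth.

Suppose that $a$ does not vanish to second order along the boundary near $x_0$. Since $w\geq0$, near some boundary point we then have $w=\rho_+^{\alpha+k}a_k$ with $k\in\{0,1\}$ and $a_k>0$. Take stereographic coordinates centered at that point, with $\nabla\rho$ along the last axis. Put
$$W=J^{s/2}w,\qquad W_r(z)=r^{-\alpha-k}W(rz).$$
Then $|W_r|\le C|z|^{\alpha+k}$, and $W_r$ tends to a positive multiple of $W_0=(z_d)_+^{\alpha+k}$ as $r\to0$.

For a test function $\varphi$ we have $(-\Delta)^\alpha\varphi=O(|z|^{-d-2\alpha})$ at infinity. Since $k<\alpha$, we may pass to the limit in $(-\Delta)^\alpha W_r$.

If $\mu$ is bounded near $x_0$, then (1) and (2) give $(-\Delta)^\alpha W_r=O(r^{\alpha-k})$ locally. Hence $(-\Delta)^\alpha W_0=0$.

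If $\alpha>2$, they give $(-\Delta)^\alpha W_r\ge-Cr^{\alpha-k}$ locally, so $(-\Delta)^\alpha W_0$ is a nonnegative measure. It depends only on $z_d$ and is homogeneous of degree $k-\alpha$. The mass of $[-1,1]^{d-1}\times[-r,r]$ is therefore proportional to $r^{k-\alpha+1}$. This exponent is negative, so again $(-\Delta)^\alpha W_0=0$.

In both cases the Fourier transform of $W_0$ is supported at the origin. This is impossible, because $W_0$ is not a polynomial. ∎

### 5.2. Proofs of Section 2

We first treat boundaries at which $w$ vanishes to finite order.

Fix a countable dense family of rescaled stereographic coordinate systems $z=(z',z_d)$. Each comes with its cylinder $Z=\{|z'|<1,\ |z_d|<1\}$. Put
$$\kappa=\begin{cases}\min(\alpha,3/2),&\alpha\le2,\\ \min(\alpha-1,3/2),&\alpha>2,\end{cases}$$
so that $\kappa>1$. For an integer $k\ge2$ let $\beta=\alpha+k$. Fix an integer $K\ge m+2$ so large that
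$$\theta:=\frac{K}{K+\beta+d/2}>\frac1\kappa .\tag{3}$$

For $M\in\mathbb N$, let $\mathcal R=\mathcal R(Z,k,M)$ be the set of fields $Q$ such that $w_Q=u_+^\beta$ on $Z$ for some $u$ with
$$\|u\|_{C^{K,1}(\overline Z)}\le M,\qquad \partial_du\ge1/M,\qquad u(z',-\tfrac12)\le0\le u(z',\tfrac12).$$
By Lemma 12 and the Arzelà–Ascoli theorem, $\mathcal R$ is closed in $C^\infty(\mathbb S^d)$. Let $\mathcal P$ be the countable set of finite rational combinations of the $Y_{\ell,j}$.

**Lemma 14.** *Let $Q\in\mathcal R$, and suppose that its function $u$ is smooth. Then there is $\varphi\in\mathcal P$ such that $Q+\varepsilon\varphi\notin\mathcal R$ for all sufficiently small $\varepsilon\ne0$.*

*Proof.* Suppose not. Fix $\varphi\in\mathcal P$, and let $\varepsilon\to0$ along a sequence for which $Q+\varepsilon\varphi\in\mathcal R$. Denote the corresponding objects by $w_\varepsilon,\mu_\varepsilon,F_\varepsilon,u_\varepsilon$. The zero sets of $u$ and $u_\varepsilon$ are graphs $z_d=h(z')$ and $z_d=h_\varepsilon(z')$. By Lemma 12,
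$$\|w_\varepsilon-w\|_{L^2}+|F_\varepsilon-F|\le C_0|\varepsilon|\,\|\varphi\|_{H^\alpha}\tag{4}$$
for small $\varepsilon$, with $C_0$ independent of $\varphi$. The constants $C$ below may depend on $\varphi$, but not on $\varepsilon$.

*Step 1: the boundary moves by $O(|\varepsilon|^\theta)$.* Put $f=u_\varepsilon-u$, so that $\|f\|_{C^K}\le C$. At points where $u\ge r$, with $0<r\le1$,
$$|w_\varepsilon-w|\ge u^{\beta-1}\,|(u_\varepsilon)_+-u|\ge r^{\beta-1}\min(|f|,r)\ge c\,r^\beta|f| .$$

Let $\bar z$ be a zero of $u$ with $|\bar z'|\le\frac12$. For small $r$, the ball $B$ of radius $r$ centered at $\bar z+M(M+1)re_d$ lies in $Z\cap\{u\ge r\}$. Hence $\|f\|_{L^2(B)}\le C|\varepsilon|r^{-\beta}$.

The Taylor polynomial $\pi$ of $f$ at $\bar z$ of degree $K-1$ differs from $f$ by $O(r^K)$ on $B$. Scaling and the equivalence of norms on polynomials give
$$|u_\varepsilon(\bar z)|=|\pi(\bar z)|\le Cr^{-d/2}\|\pi\|_{L^2(B)}\le C\big(|\varepsilon|r^{-\beta-d/2}+r^K\big).$$
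Choose $r=|\varepsilon|^{1/(K+\beta+d/2)}$. Since $\partial_du_\varepsilon\ge1/M$, we obtain
$$|h_\varepsilon-h|\le\omega:=C|\varepsilon|^\theta\qquad\text{for }|z'|\le\tfrac12 .\tag{5}$$
By (3), $\omega^\kappa=o(\varepsilon)$.

*Step 2: a singular test function.* Let $Z'=\{|z'|<\frac12,\ |z_d|<\frac34\}$ and $\rho=z_d-h(z')$. Choose $\zeta\in C_c^\infty(Z')$ that does not vanish identically on $\{\rho=0\}$, and set
$$\psi=\zeta\rho_+^{\alpha-1}.$$
This function is continuous and independent of $\varphi$. It belongs to $H^t$ exactly when $t<\alpha-\frac12$.

Subtract the equations (1) for $Q+\varepsilon\varphi$ and $Q$, and pair the result with $\psi$. Lemma 12 justifies the pairings. Since $\psi=0$ on $S_Q$, we get
$$\varepsilon\langle A\varphi,\psi\rangle=\langle w_\varepsilon-w,A\psi\rangle-\int\psi\,d\mu_\varepsilon+(F_\varepsilon-F)\langle A1,\psi\rangle .\tag{6}$$

*Step 3: the term with $\mu_\varepsilon$.* In $Z$, the measure $\mu_\varepsilon$ is carried by $\{z_d\le h_\varepsilon\}$. By (5), only the strip $0\le\rho\le\omega$ contributes to the integral, and there $|\psi|\le C\omega^{\alpha-1}$. Thus the integral is $O(\omega^{\alpha-1})$.

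If $\alpha\le2$, we can say more. For $\alpha<2$, the functions $w_\varepsilon$ are locally bounded in a Hölder space of order greater than $2\alpha$, because $\beta\ge\alpha+2$. For $\alpha=2$, they are locally bounded in $W^{4,\infty}$ and $A$ is a differential operator. In either case (1) shows that the densities of $\mu_\varepsilon$ are uniformly bounded in $Z'$, so the integral is $O(\omega^\alpha)$.

In all cases,
$$\int\psi\,d\mu_\varepsilon=O(\omega^\kappa)=o(\varepsilon).\tag{7}$$

*Step 4: the term with $A\psi$.* The distribution $A\psi\in H^{-\alpha-1}$ is smooth outside $\operatorname{supp}\zeta$. By (G1), it is smooth in $\{\rho>0\}$ up to the boundary. We can therefore write
$$A\psi=f_1+f_2,$$
where $f_1$ is a bounded function and $f_2\in H^{-\alpha-1}$ is supported in a compact subset of $Z'\cap\{\rho\le0\}$.

Take $\chi\in C_c^\infty(Z')$ equal to $1$ near $\operatorname{supp}f_2$. Take a smooth $\vartheta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $v_\varepsilon=\chi\,\vartheta(\rho/\omega)\,(w_\varepsilon-w)$ we have
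$$\langle w_\varepsilon-w,f_2\rangle=\langle v_\varepsilon,f_2\rangle .$$
By (5), $v_\varepsilon$ is supported in the strip $|\rho|\le2\omega$, where $|u|+|u_\varepsilon|\le C\omega$. Since $\beta>m+1$, its derivatives of order $j\le m+1$ are $O(\omega^{\beta-j})$. Hence $\|v_\varepsilon\|_{H^j}\le C\omega^{\beta-j+1/2}$ for these $j$. Interpolation gives
$$\|v_\varepsilon\|_{H^{\alpha+1}}\le C\omega^{k-1/2}\le C\omega^{3/2}=o(\varepsilon).\tag{8}$$

*Step 5: conclusion.* Insert (4), (7) and (8) in (6), divide by $\varepsilon$, and let $\varepsilon\to0$. This gives
$$|\langle A\varphi,\psi\rangle|\le C_0\big(\|f_1\|_{L^2}+|\langle A1,\psi\rangle|\big)\|\varphi\|_{H^\alpha}\qquad\text{for all }\varphi\in\mathcal P .$$
The constant is independent of $\varphi$. Therefore $A\psi\in H^{-\alpha}$, and so $\psi\in H^\alpha$. This contradicts Step 2. ∎

Next we treat vanishing to infinite order.

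**Lemma 15.** *Let $\mathcal N$ be the set of fields for which $S_Q$ has a smooth boundary point $x_0$ such that $w$ is smooth near $x_0$ and vanishes to infinite order there. Then $\mathcal N$ is meagre and contains no real-analytic field.*

*Proof.* Let $Q\in\mathcal N$. By (1), $\mu$ has a smooth density near $x_0$. This density is zero on one side of the boundary, so it also vanishes to infinite order at $x_0$.

*Category.* Let $\mathcal G(Z,M)$ be the set of fields with the following property: for some $M$-Lipschitz function $h$ with $|h|\le\frac12$, we have $w=0$ in $Z\cap\{z_d<h\}$ and $\mu=0$ in $Z\cap\{z_d>h\}$. This set is closed. Our $Q$ belongs to such a set with $x_0\in Z$. It suffices to show that $Q$ is not an interior point of it.

Let $0\le\chi_r\le1$ be a rescaled cutoff supported in $B(x_0,r)$ and equal to $1$ on $B(x_0,r/2)$. Then $\chi_rw$ and $\chi_r\mu$ tend to $0$ in $C^\infty$ as $r\to0$. Choose nonzero smooth functions $b_1,b_2\ge0$ with disjoint supports in $B(x_0,r/2)$, where $b_2$ is a translate of $b_1$ in the direction of increasing $z_d$. Put
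$$w'=(1-\chi_r)w+tb_1,\qquad \mu'=(1-\chi_r)\mu+tb_2\sigma,\qquad Q'=F+\frac{w'-U^{\mu'}}{\mu'(\mathbb S^d)} .$$
The field $Q'$ is smooth. It is arbitrarily close to $Q$ if first $r$ and then $t>0$ are chosen small. By Proposition 2, $\mu_{Q'}$ and $w_{Q'}$ are positive multiples of $\mu'$ and $w'$. Since $w'>0$ directly below a region charged by $\mu'$, we have $Q'\notin\mathcal G(Z,M)$.

*Analytic fields.* Suppose that $Q$ is analytic. Then so is $\eta$.

If $\alpha$ is an integer, $A$ is a differential operator. By (1), $\eta$ vanishes to infinite order at $x_0$, so $\eta=0$. Then $\langle Aw,w\rangle=\int w\,d\mu=0$. Hence $\mu=Aw=0$, which is absurd.

If $\alpha$ is not an integer, center the stereographic coordinates at $x_0$ and put $W=J^{s/2}w$. Since $W$ vanishes to infinite order at $0$, for every integer $j\ge0$
$$(-\Delta)^{\alpha+j}W(0)=\frac{4^{\alpha+j}\,\Gamma(d/2+\alpha+j)}{\pi^{d/2}\,\Gamma(-\alpha-j)}\int\frac{W(z)\,dz}{|z|^{d+2\alpha+2j}} .$$
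By the reflection formula, the coefficient has modulus at least $c\,(2j)!$. By (1) and (2), the left side equals $-c(-\Delta)^j(J^{d-s/2}\eta)(0)$. By analyticity, its modulus is at most $C^{j+1}(2j)!$.

The integrals therefore grow at most exponentially in $j$. Since $W\ge0$, this forces $W=0$ near $0$. Then $\mu=\eta+Aw$ is analytic near $x_0$ and vanishes to infinite order there. Thus $\mu=0$ near $x_0$, contrary to $x_0\in S_Q$. ∎

*Proof of Theorem 9.* Let $Q$ be exceptional, with $w=\rho_+^{\alpha+2}a$ near $x_0$. If $a$ vanishes to infinite order along the boundary near $x_0$, then $Q\in\mathcal N$, and Lemma 15 applies.

Otherwise, take the least order of vanishing along that part of the boundary. Near some boundary point we obtain $w=\rho_+^{\alpha+k}a_k$ with $k\ge2$ and $a_k>0$. Hence $Q$ belongs to some $\mathcal R(Z,k,M)$, with the smooth function $u=\rho\,a_k^{1/(\alpha+k)}$. By Lemma 14, $Q$ lies in one of the countably many Borel sets
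$$\mathcal E=\{Q\in\mathcal R:\ Q+\varepsilon\varphi\notin\mathcal R\ \text{ for }0<|\varepsilon|\le1/n\},\qquad\varphi\in\mathcal P,\ n\in\mathbb N .$$

Each $\mathcal E$ lies in the boundary of the closed set $\mathcal R$, so it is nowhere dense. It also meets every line parallel to $\varphi$ in a countable set. For a random analytic field, condition on all coefficients except the finitely many that occur in $\varphi$. Those have a joint density, so Fubini's theorem shows that $\mathcal E$ has probability zero. ∎

*Proof of Theorems 5 and 7.* Combine Theorem 9 with Lemma 13. ∎

For Theorem 8 we use two known results in $\mathbb R^d$.

**(L)** If $y\in L^1_{\rm loc}$ and $\Delta y$ is a measure, then the absolutely continuous part of $\Delta y$ vanishes almost everywhere on $\{y=0\}$ (Ambrosio, Ponce and Rodiac [1]).

**(N)** Let $f>0$ be smooth, and let $y\in C^1$ solve $\Delta y=f\,1_{\{y\ne0\}}$. If $\Lambda=\{y=|\nabla y|=0\}$ has positive lower Lebesgue density at $x\in\partial\Lambda$, then near $x$ it is the closure of a $C^\infty$ domain.

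The $C^1$ regularity in (N) is due to Caffarelli, Karp and Shahgholian [9]; for variable $f$ see [2]. The passage to $C^\infty$ is due to Kinderlehrer and Nirenberg [20]; see also [23].

*Proof of Theorem 8.* Here $\alpha=m$ and $A$ is a differential operator. In the interior of $S=S_Q$, (1) gives $\mu=\eta\sigma$. So the singular part of $\mu$ is supported in $\partial S$.

For generic $Q$, the function $AQ$ is a Morse function. Indeed, this condition is open, and by Sard's theorem it holds for $Q+v\cdot x$ for almost every $v\in\mathbb R^{d+1}$. We may thus assume that $\eta$ has finitely many critical points and that $Q$ is not exceptional.

Suppose that $\mu$ is absolutely continuous in a ball $B$ that meets $\partial S$. We shall derive a contradiction.

In stereographic coordinates put $W=J^{s/2}w$ and $y=(-\Delta)^{m-1}W$. By (1) and (2), $\Delta y=cJ^{d-s/2}(\eta-\mu)$. Elliptic regularity gives $\Delta^jW\in W^{2,1}_{\rm loc}$ for $j\le m-2$. Since $W=0$ on $S$, it follows successively that $\Delta W,\dots,\Delta^{m-1}W$ vanish almost everywhere on $S$. Now (L) shows that, in $B$,
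$$\mu=\eta\,1_S\,\sigma,\qquad \Delta y=f\,1_{B\setminus S},\qquad f=cJ^{d-s/2}\eta .$$
In particular, $\mu$ has a bounded density in $B$, and $y\in C^1(B)$. The set $S$ has positive measure near each of its points in $B$. By continuity, $\eta\ge0$ and $y=|\nabla y|=0$ on $S\cap B$.

We claim that $B$ contains a smooth boundary point of $S$.

*Case 1: $\eta>0$ at some point of $\partial S\cap B$.* Shrink $B$ to a ball centered at that point in which $\eta>0$. Take a Lebesgue density point of $S$ close to the center. Either it lies in $\partial S$, or it is an interior point, and then the largest ball about it contained in $S$ touches $\partial S$ inside $B$. In both cases we find $x\in\partial S\cap B$ at which $S$ has positive lower density.

In $B$ we have $S\subset\Lambda$. Since $f>0$, the set $\{y=0\}\setminus S$ has measure zero. Thus $x\in\partial\Lambda$, and (N) applies. The set $\Lambda\setminus S$ is relatively open in $\Lambda$ and has measure zero, so it is empty near $x$. Hence $x$ is a smooth boundary point of $S$.

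*Case 2: $\eta=0$ on $\partial S\cap B$.* The set $\partial S\cap B$ is infinite, because it separates $B$ or has positive measure. Choose a point in it at which $\nabla\eta\ne0$. Near this point $S\subset\{\eta\ge0\}$. The connected side $\{\eta>0\}$ meets $S$ and contains no point of $\partial S$. Hence $S=\{\eta\ge0\}$ locally, and the point is a smooth boundary point.

This proves the claim. By Lemma 13, $Q$ is exceptional, a contradiction. ∎

To prove Theorem 6 we turn (1) into a local identity. Let $\gamma=m-\alpha\in[0,1)$, and define the differential operator
$$P=\prod_{j=0}^{m-1}\Big(-\Delta_{\mathbb S^d}+\big(\tfrac s2+j\big)\big(d-1-\tfrac s2-j\big)\Big).$$
Its eigenvalues are $\prod_j(\ell+\frac s2+j)(\ell+d-1-\frac s2-j)$. Hence $P=TA$, where $T$ has eigenvalues
$$T_\ell=c\,\frac{\Gamma(\ell+d/2+\gamma)}{\Gamma(\ell+d/2-\gamma)} .$$
If $\gamma=0$, then $T$ is a positive multiple of the identity, and we set $c_\gamma=0$. If $\gamma>0$, there is $c_\gamma>0$ such that
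$$T\phi(x)=T_0\phi(x)+c_\gamma\,\mathrm{p.v.}\!\int\frac{\phi(x)-\phi(y)}{|x-y|^{d+2\gamma}}\,d\sigma(y)$$
(see [26]). Define
$$V(x):=T\eta(x)+c_\gamma\int\frac{d\mu(y)}{|x-y|^{d+2\gamma}}\in(-\infty,\infty],$$
omitting the last term if $\gamma=0$. By (1), $Pw=-V$ outside $S$.

**Lemma 16.** *For every smooth $\zeta\ge0$,*
$$\langle Pw,\zeta w\rangle+\int\zeta\, w\,V\,d\sigma=0,$$
*with the convention $0\cdot\infty=0$.*

*Proof.* The function $\phi=\zeta w\in H^{\alpha+1}$ is continuous, nonnegative and zero on $S$. By (1),
$$\langle Pw,\phi\rangle=\langle\mu,T\phi\rangle-\int\phi\,T\eta\,d\sigma .$$
This settles the case $\gamma=0$.

For $\gamma>0$, let $T^\varepsilon$ be the operator obtained by restricting the integral in $T$ to $|x-y|>\varepsilon$. By the Funk–Hecke formula, its eigenvalues are nonnegative and increase to $T_\ell$ as $\varepsilon\to0$. Hence $T^\varepsilon\phi\to T\phi$ in $H^{\alpha+1-2\gamma}\subset H^{\alpha-1}$. Since $\mu\in H^{1-\alpha}$ and $\phi=0$ on $S$,
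$$\langle\mu,T\phi\rangle=\lim_{\varepsilon\to0}\int T^\varepsilon\phi\,d\mu=-c_\gamma\lim_{\varepsilon\to0}\iint_{|x-y|>\varepsilon}\frac{\phi(y)\,d\sigma(y)\,d\mu(x)}{|x-y|^{d+2\gamma}} .$$
Monotone convergence completes the proof. ∎

The next argument is in the spirit of the energy method of Bernis [3] for higher-order differential equations.

*Proof of Theorem 6.* We may assume that $E$ is a small closed ball $\overline B_r$, and that the concentric ball $\overline B_{2r}$ lies in $O$. Since $w_{Q_0}=0$ in $O$, Lemma 12 gives
$$\int_{B_{2r}}w_Q\,d\sigma\to0\qquad\text{as }Q\to Q_0.\tag{9}$$

There is $c_1>0$ such that $V\ge c_1$ on $B_{2r}$ for all $Q$ near $Q_0$. If $\gamma=0$, this holds because $V=c\,\eta_Q$, and $\eta_{Q_0}$ is the density of $\mu_{Q_0}$ in $O$. If $\gamma>0$, the function $T\eta_Q$ stays bounded. Moreover, for each small $\varepsilon>0$, the integral $\int\max(|x-y|,\varepsilon)^{-d-2\gamma}d\mu_Q(y)$ converges uniformly to the corresponding integral for $Q_0$. The latter is at least $c\,\varepsilon^{-2\gamma}$ on $B_{2r}$, so the bound follows.

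For $r\le t\le2r$ put
$$b(t)=\int_{B_t}w\,d\sigma,\qquad e(t)=\|w\|^2_{H^m(B_t)}+b(t).$$
These quantities are finite because $m\le\alpha+1$. For $t<t'$, apply Lemma 16 with the square of a cutoff $\zeta$ that equals $1$ on $B_t$ and is supported in $B_{t'}$. Commuting $P$ with $\zeta$ and using Gårding's inequality, we obtain
$$e(t)\le C(t'-t)^{-2m}\|w\|_{H^m(B_{t'})}\|w\|_{H^{m-1}(B_{t'})}.$$

The Gagliardo–Nirenberg inequality bounds the last factor by $C\|w\|_{H^m(B_{t'})}^{\nu}\,b(t')^{1-\nu}$ for some $\nu\in(0,1)$. By Young's inequality, for some $N$,
$$e(t)\le\tfrac12e(t')+C(t'-t)^{-N}b(t')^2 .$$
The standard iteration lemma [17, Lemma 6.1] removes the first term on the right. Thus
$$b(t)\le C(t'-t)^{-N}b(t')^2 ,$$
with $C$ independent of $Q$ near $Q_0$.

The numbers $b_j=b(r+2^{-j}r)$ therefore satisfy $b_{j+1}\le C2^{Nj}b_j^2$. They tend to zero if $b_0$ is small, which (9) ensures. Hence $w=0$ on $B_r$. Since $Pw=-V<0$ on $B_r\setminus S$, that set is empty, and $\overline B_r\subset S$.

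For the last assertion of the theorem, take a smooth probability density $f$ that vanishes only at the center of $\Sigma$, and put $Q_0=-U^{f\sigma}$. Then $\mathbb S^d\setminus\Sigma\subset S_Q$ for all $Q$ near $Q_0$. Among these fields, those whose signed equilibrium is negative at the center of $\Sigma$ form a nonempty open set. For them $S_Q\ne\mathbb S^d$. ∎

### 5.3. Proofs of Sections 3 and 4

*Proof of Theorem 10.* The normalized counting measures of $X_n$ converge weak-star to $\mu_Q$ [6, Proposition 11]. If $\delta(X_n\cap B)\ge cn^{-1/d}$ along a subsequence, a packing estimate gives $\mu_Q\le C\sigma$ on $B$. For generic $Q$, this contradicts Theorem 8 in case (a) and Theorem 7 in case (b). ∎

*Proof of Proposition 11.* Project stereographically from $\mathbf p$, and put $t=|z|^2$. The mean of $|z-\tilde z|^{-s}$ over $|\tilde z|^2=\tilde t$ is
$$\max(t,\tilde t)^{-s/2}\,{}_2F_1\Big(\frac s2,1-\alpha;\frac d2;\frac{\min(t,\tilde t)}{\max(t,\tilde t)}\Big).$$
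Euler's integral then gives a form of the known factorization of radial Riesz potentials [25]. For a zonal signed measure $\lambda$,
$$U^\lambda=2^{-s}(1+t)^{s/2}\,\mathcal BG_\lambda(t),\tag{10}$$
where
$$G_\lambda(\tau)=\int\Big(1+\frac1t\Big)^{s/2}\Big(1-\frac\tau t\Big)_+^{\alpha-1}d\lambda,\qquad \mathcal BG(t)=\frac{1}{\mathrm B(s/2,\alpha)}\int_0^1v^{s/2-1}(1-v)^{\alpha-1}G(tv)\,dv .$$
The Abel transform $\mathcal B$ is injective. It maps $(1+\tau/L)^{-d/2}$ to $(1+t/L)^{-s/2}$.

Let $Q$ be zonal. Put $g=G_{\eta\sigma}$, and recall that $U^{\eta\sigma}=F-Q$. Regard $\eta$ as a function of $1/(1+t)\in[0,1]$, and put $y=1/(1+\tau)$. A change of variables gives
$$g=y^{d/2}H(y),\qquad H(y)=c\int_0^1(1-v)^{\alpha-1}v^{d/2-1}\eta(yv)\,dv .$$
So $H\in C^\infty[0,1]$ depends continuously on $Q$.

For $Q=Q_0$, formula (10) yields
$$g(\tau)=2^sF(1+\tau)^{-d/2}-2^sq(R+1)^{-s}(1+\tau/L)^{-d/2},\qquad L=\Big(\frac{R+1}{R-1}\Big)^2>1 .$$
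Hence $H'>0$ on $[0,1]$. We have $H(1)>0$ because $F>\min Q_0$.

We also have $H(0)<0$. Otherwise $\eta(\mathbf p)\ge0$. By [5], $\eta$ has its only minimum at $\mathbf p$, so $\eta\sigma$ would be a positive measure of full support. The uniqueness argument at the end of this proof would then give $\mu=\eta\sigma$, contrary to the choice of $q$.

It follows that $g$ has a single, simple zero $\tau_0$. The explicit formula shows that $g''>0$ on $[0,\tau_0]$. These properties persist for zonal $Q$ near $Q_0$.

Thus $g_+$ is convex, and $g_+(\tau)=\int(r-\tau)_+\,d\nu(r)$ with
$$d\nu=g''1_{[0,\tau_0]}\,dr+|g'(\tau_0)|\,\delta_{\tau_0}.$$
Define a positive zonal measure by
$$d\lambda=t^{d/2-1}(1+t)^{-s/2}f(t)\,dt,\qquad f(t)=\frac{1}{\Gamma(\alpha)\Gamma(2-\alpha)}\int_{r>t}(r-t)^{1-\alpha}\,d\nu(r)$$
if $\alpha<2$. If $\alpha=2$, replace $f\,dt$ by $d\nu$. The Beta integral gives $G_\lambda=g_+$.

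By (10), the function $\tilde w=U^\lambda+Q-F$ is a positive multiple of $\mathcal B(g_+-g)$. It is therefore nonnegative, and it vanishes on $\operatorname{supp}\lambda=\{t\le\tau_0\}$. Consequently
$$\mathcal I_s(\lambda-\mu)=\int(\tilde w-w)\,d(\lambda-\mu)\le0 .$$
Since $k_s$ is strictly positive definite for $s>0$, we conclude that $\mu=\lambda$. The atom of $\nu$ at $\tau_0$ produces the stated behavior at the rim. The failure of well-separation follows as in the proof of Theorem 10. ∎
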